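\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\usepackage{hyperref}

\begin{document}

\title{Exact and Optimal Emulation of Interferometers for Scattershot Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guanzon, Lund and Ralph found passive networks on $m=2^k$ modes that reproduce the counting statistics of two identical photons at a beam splitter, whichever two ports they enter. We construct passive networks, for every $m$, that reproduce any $n$ mode interferometer on any $n$ of the $m$ ports, exactly and for every input state. The cost is a heralded loss which does not grow with $m$. We give a formula for the best possible efficiency as $m\to\infty$. It equals $1/[2(1+\sin2\phi)]$ for an unbalanced beam splitter of angle $\phi$, and $n^{2-n}$ for the Fourier multiport. For almost every interferometer it is $n^{-n}$ up to a constant factor. We also obtain the original lossless statistics for every $m$, and show that lossless networks cannot approach an unbalanced beam splitter on all states.
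\end{abstract}

\maketitle

\section{Introduction}

Linear optics can process quantum information~\cite{klm}, provided that several photons arrive at the correct ports together. Down-conversion crystals emit at random, and the usual remedy is to run many of them and route the successful ones with fast switches~\cite{migdall}. A scattershot source~\cite{lund} dispenses with the switches. Its photons appear in a random subset of $m$ modes, which is announced by a heralding signal. This is enough for boson sampling, but most tasks require the photons to pass through one prescribed interferometer.

Guanzon, Lund and Ralph~\cite{glr} showed that a passive network can partly meet this requirement, if the herald is used afterwards to sort the detectors into groups. Their Multimode Hong-Ou-Mandel Device (MHD) $D_m(\theta)$ gives any two identical photons the statistics of a tunable beam splitter. It extends the Hong-Ou-Mandel (HOM) effect~\cite{hom} of Sylvester interferometers~\cite{crespi,vigg}, and was later applied to metrology~\cite{glr2}. The device needs a skew-Hadamard matrix of order $m$, which Ref.~\cite{glr} builds for powers of two. Such matrices are now known in order $2^tv$ for every odd $v$ and all large $t$~\cite{verma}, but do not exist for $m>2$ unless $4$ divides $m$. Furthermore, the agreement with a beam splitter concerns one input state. It generally fails for a single photon, or for partially distinguishable photons.

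In this paper, we ask for a network that reproduces an $n\times n$ unitary $W$ on every set of $n$ ports, for every state of light in those ports. Some detectors may be labelled as discards, and the efficiency $\eta$ is the probability that a photon avoids them. Let $\eta_m(W)$ be the supremum of the efficiencies possible with $m\geq n\geq2$ inputs. We will prove the following.
\begin{enumerate}
\item[R1.] For all $W$ and $m$,
\begin{equation}
\eta_m(W)\geq\eta_*(W)\geq n^{-n}/(2e),
\end{equation}
where $\eta_*$ is given by the $m$-independent formula \eqref{eq:star}. If $W$ has no zero entry, then $\eta_m(W)$ converges to $\eta_*(W)$ as $m\to\infty$.
\item[R2.] For a beam splitter of angle $0<\phi<\pi/2$ with $\phi\neq\pi/4$,
\begin{equation}
\eta_*=\frac{1}{2(1+\sin2\phi)}. \label{eq:bs}
\end{equation}
The Fourier multiport has $\eta_*=n^{2-n}$, and a normalised real Hadamard multiport has $\eta_*=n2^{1-n}$. Almost every $W$ has $\eta_*\leq e\,n^{-n}$.
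\item[R3.] A layer of $m$ identical tunable couplers, followed by one fixed Sylvester interferometer, gives $\eta=1/4$ for every beam splitter.
\item[R4.] Without discards, the two-photon statistics of Ref.~\cite{glr} can be obtained for every $m$. However, no such network approaches an unbalanced beam splitter on all states as $m\to\infty$.
\end{enumerate}
By comparison, if $D_m(\theta)$ is post-selected so as to be exact on all states, its efficiency for a fixed unbalanced beam splitter falls as $1/m$.

The closest related idea is due to Rudolph~\cite{rudolph}, who used Hadamard networks to generate Bell pairs from randomly located photons, with a success probability that stays bounded below as the number of modes grows. In that scheme each photon comes from its own prescribed bank of modes. We treat arbitrary ports and arbitrary $W$, and prove matching upper bounds. Our problem can also be read as one of joint measurability~\cite{busch}. Loss thresholds of this kind are known for the family of all projective measurements~\cite{sekatski}, whereas we have a single measurement embedded in every coordinate subspace.

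We define and construct the networks in Section~\ref{sec:char}, and prove their optimality in Section~\ref{sec:opt}. Section~\ref{sec:examples} evaluates the efficiency for two mode and higher mode interferometers. Section~\ref{sec:lossless} treats networks without discards, and Section~\ref{sec:res} compares rates and component counts.

\section{Characterisation of the Emulator} \label{sec:char}

\subsection{Passive Linear Optical Networks}

We allow the network to have auxiliary inputs in the vacuum state. It is then described by an $M\times m$ matrix $V$ with $V^\dagger V=\mathbb{I}_m$, and the output annihilation operators are
\begin{equation}
\hat r_a=\sum_{i=1}^mV_{ai}\hat c_i+\text{(vacuum modes)}.
\end{equation}
Every output has a photon counter. Any absorption inside the network is treated as an extra output which is always discarded.

The herald announces the ports $S=(i_1<\dots<i_n)$, and all other ports are empty. Port $i_l$ is to play the role of input $l$ of $W$. We write $V_{a,S}$ for the row vector $(V_{ai_1},\dots,V_{ai_n})$, and $W_k$ for row $k$ of $W$. The matrix $V$ does not depend on $S$.

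\subsection{Properties of the Detector Groups}

For each $S$ we choose disjoint groups of detectors $A_1,\dots,A_n$, and discard the rest. A click may also be assigned at random, which is equivalent to splitting an output in advance. We say that $V$ \emph{emulates} $W$ with efficiency $\eta$ if, for every $S$ and $k$,
\begin{equation}
\sum_{a\in A_k}V_{a,S}^\dagger V_{a,S}=\eta\,W_k^\dagger W_k. \label{eq:emulate}
\end{equation}
This says that a single photon, in any superposition of the ports $S$, reaches $A_k$ with $\eta$ times the probability prescribed by $W$.

We now show that Eq.~\eqref{eq:emulate} is also sufficient for all other states. Its right side has rank one, so $V_{a,S}=\gamma_aW_k$ for $a\in A_k$, with $\sum_{a\in A_k}|\gamma_a|^2=\eta$. Consider the orthonormal modes
\begin{equation}
\hat R_k=\frac{1}{\sqrt\eta}\sum_{a\in A_k}\gamma_a^*\hat r_a
=\sqrt\eta\sum_lW_{kl}\hat c_{i_l}+\sqrt{1-\eta}\,\hat e_k.
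\end{equation}
The $\hat e_k$ are orthonormal vacuum modes, because $W$ is unitary. Any mode of $A_k$ orthogonal to $\hat R_k$ contains none of the $\hat c_{i_l}$, so it is empty. The total count in $A_k$ is therefore $\hat R_k^\dagger\hat R_k$. Hence the group counts are distributed exactly as the counts behind $W$ with detectors of efficiency $\eta$.

The same argument applies to each polarisation or temporal mode, so the photons need not be identical. For any $N$ photon state, no photon is discarded with probability $\eta^N$, and in that event the statistics are exactly those of $W$.

Surplus clicks can always be discarded at random. Thus efficiency $\eta$ is possible with $V$ if and only if, for all $S$ and $k$,
\begin{equation}
\eta\leq\eta_k(S):=\sum_{a:\,V_{a,S}\in\mathbb{C}W_k}\|V_{a,S}\|^2. \label{eq:etak}
\end{equation}
Deleting columns of $V$ shows that $\eta_m(W)$ is non-increasing in $m$.

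Our upper bounds will in fact hold for any apparatus, even a non-linear one, that finishes its measurement before it receives the herald. On single photons, such an apparatus performs a generalised measurement on $\mathbb{C}^m$. We may take its outcome to be the finite list of labels that it would report for the different $S$. Splitting the measurement operators into rank one terms then gives the rows of a matrix $V$ as above.

\subsection{Constructing Large-Scale Networks} \label{sec:construct}

Our method is to make the entries in each row of $V$ look like independent samples from a fixed distribution. Let $\nu$ be a probability distribution on finitely many complex numbers, and define
\begin{align}
\bar\nu&=\sum_uu\,\nu(u),\qquad q(\nu)=\sum_u|u|^2\nu(u),\\
\Lambda_k(\nu)&=\sum_{\gamma\neq0}|\gamma|^2\prod_{l=1}^n\nu(\gamma W_{kl}).
\end{align}
We call $\nu$ centred if $\bar\nu=0$. We then set
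\begin{equation}
\eta_*(W)=\sup_{\{\nu_j\}}\ \min_k\ \frac{\sum_j\Lambda_k(\nu_j)}{\sum_jq(\nu_j)}, \label{eq:star}
\end{equation}
where the supremum is over finite families of centred distributions with a non-zero denominator.

Take such a family. Rescaling the values multiplies $q$ and $\Lambda_k$ by the same factor, so we may assume $\sum_jq(\nu_j)=1$. We introduce one output for each index $j$ and string $v=(v_1,\dots,v_m)$ of values of $\nu_j$, with
\begin{equation}
V_{(j,v),i}=v_i\sqrt{P_j(v)},\qquad P_j(v)=\prod_{i=1}^m\nu_j(v_i). \label{eq:network}
\end{equation}
The columns are orthonormal, since
\begin{equation}
\sum_{j,v}P_j(v)\,v_i^*v_{i'}=
\begin{cases}\sum_jq(\nu_j)=1,&i=i',\\ \sum_j|\bar\nu_j|^2=0,&i\neq i'.\end{cases}
\end{equation}
The entries of $v$ in the positions $S$ equal $\gamma W_k$ with probability $\prod_l\nu_j(\gamma W_{kl})$. Hence $\eta_k(S)=\sum_j\Lambda_k(\nu_j)$ for every $S$, and we have shown that
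\begin{equation}
\eta_m(W)\geq\eta_*(W)\qquad\forall m\geq n. \label{eq:direct}
\end{equation}

Only the $n$-fold marginals of $P_j$ were used. By Carath\'eodory's theorem, as in Ref.~\cite{koller}, these are shared by a distribution on at most $\binom mn|\mathrm{supp}\,\nu_j|^n$ strings. Thus $M=O(m^n)$ outputs suffice for a fixed family.

We will twice need to centre a distribution $p$. For $0<\epsilon<1$, let $p^\epsilon$ draw from $p$ with probability $1-\epsilon$, and otherwise take the value $-(1-\epsilon)\bar p/\epsilon$. Then $p^\epsilon$ is centred, and
\begin{align}
q(p^\epsilon)&=(1-\epsilon)q(p)+(1-\epsilon)^2|\bar p|^2/\epsilon, \label{eq:centreq}\\
\Lambda_k(p^\epsilon)&\geq(1-\epsilon)^n\Lambda_k(p). \label{eq:centreL}
\end{align}

\section{Optimality of the Construction} \label{sec:opt}

A general network can treat its ports very differently, and we cannot symmetrise it, because $W$ distinguishes between its inputs. We will instead find blocks of ports that it treats almost alike. This is a finite counterpart of Ryll-Nardzewski's extension of de Finetti's theorem~\cite{ryll}, and rests on a standard martingale energy argument.

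\subsection{Comparing Blocks of Inputs}

Let $y_1,\dots,y_{n^L}$ be unit vectors in a Hilbert space, with $L\geq1$. Divide the indices into $n$ equal consecutive blocks, divide each block likewise, and continue down to single indices. Write $y_I$ for the average vector in a block $I$. We claim that some block $I$, with sub-blocks $I_1<\dots<I_n$, satisfies
\begin{equation}
\frac1n\sum_{l=1}^n\|y_{I_l}-y_I\|^2+\frac{1}{|I|}\leq\frac2L. \label{eq:tree}
\end{equation}

To see this, let $E_h$ be the mean of $\|y_I\|^2$ over blocks of length $n^h$. The first term in Eq.~\eqref{eq:tree} equals $\frac1n\sum_l\|y_{I_l}\|^2-\|y_I\|^2$. The mean of the left side over blocks of length $n^h$ is therefore $E_{h-1}-E_h+n^{-h}$. The sum of these means over $h=1,\dots,L$ is at most $E_0+1=2$, which proves the claim.

\subsection{Upper Bound on the Efficiency}

Suppose that $w=\min_{k,l}|W_{kl}|>0$, and let $L=\lfloor\log_nm\rfloor$. We will show that
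\begin{equation}
\eta_m(W)\leq\eta_*(W)+\frac{3n}{w^2\sqrt L}. \label{eq:converse}
\end{equation}
Together with Eq.~\eqref{eq:direct}, this gives the convergence in R1.

Let $V$ have efficiency $\eta$, and keep its first $n^L$ columns. For an output $a$ and a block $I$, let $p_{a,I}(u)$ be the fraction of $i\in I$ with $V_{ai}=u$. Define a vector with components labelled by $(a,u)$,
\begin{equation}
y_I(a,u)=|u|\,p_{a,I}(u).
\end{equation}
For a single port we have $\|y_{\{i\}}\|^2=\sum_a|V_{ai}|^2=1$, and $y_I$ is the average of these vectors. We may therefore choose $I$ as in Eq.~\eqref{eq:tree}. Averaging Eq.~\eqref{eq:etak} over $S\in I_1\times\dots\times I_n$ gives
\begin{equation}
\eta\leq\sum_a\sum_{\gamma\neq0}|\gamma|^2\prod_{l=1}^np_{a,I_l}(\gamma W_{kl}). \label{eq:avg}
\end{equation}

We now replace the factors $p_{a,I_l}$ by $p_{a,I}$, one at a time. At step $l$, keep one other factor $l'$, whose block $J$ is either $I$ or $I_{l'}$, and bound the remaining factors by one. The change in Eq.~\eqref{eq:avg} is then at most
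\begin{align}
&\sum_{a,\gamma}\frac{|(y_{I_l}-y_I)(a,\gamma W_{kl})|\;y_J(a,\gamma W_{kl'})}{|W_{kl}W_{kl'}|}\nonumber\\
&\hspace{25mm}\leq\frac{\|y_{I_l}-y_I\|}{w^2},
\end{align}
by the Cauchy-Schwarz inequality and $\|y_J\|\leq1$. Summing over $l$ and using Eq.~\eqref{eq:tree}, we find for every $k$ that
\begin{equation}
\sum_a\Lambda_k(p_{a,I})\geq\eta-\Delta,\qquad\Delta=\frac{n}{w^2}\sqrt{\frac2L}.
\end{equation}

It remains to centre these distributions. The columns of $V$ are orthonormal, so
\begin{equation}
\sum_aq(p_{a,I})=1,\qquad\sum_a|\bar p_{a,I}|^2=\frac{1}{|I|}. \label{eq:moments}
\end{equation}
Choose $\epsilon=1/(1+\sqrt{|I|})$, which is at most $\sqrt{2/L}$ by Eq.~\eqref{eq:tree}. Then Eq.~\eqref{eq:centreq} gives $\sum_aq(p_{a,I}^\epsilon)=1$. Inserting the family $\{p^\epsilon_{a,I}\}$ into Eq.~\eqref{eq:star}, and using Eq.~\eqref{eq:centreL}, we obtain
\begin{equation}
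\eta_*\geq(1-\epsilon)^n(\eta-\Delta).
\end{equation}
Since $\eta\leq1$, it follows that $\eta\leq\eta_*+\Delta+n\epsilon$. Finally $w^2\leq1/2$, so $\Delta+n\epsilon\leq3n/(w^2\sqrt L)$, which proves Eq.~\eqref{eq:converse}.

\section{Analysis of Particular Interferometers} \label{sec:examples}

\subsection{Two Mode Optimal Efficiency} \label{sec:two}

We first take the beam splitter used in Ref.~\cite{glr},
\begin{equation}
D_2(\phi)=\begin{pmatrix}\tau&\rho\\-\rho&\tau\end{pmatrix},\quad\tau=\cos\phi,\quad\rho=\sin\phi,
\end{equation}
with $0<\phi<\pi/2$ and $\tau\neq\rho$. Let $P$ be the distribution of $|u|$ under $\nu$. Then
\begin{align}
\Lambda_1+\Lambda_2&=\sum_{\gamma\neq0}|\gamma|^2\nu(\gamma\tau)[\nu(\gamma\rho)+\nu(-\gamma\rho)]\nonumber\\
&\leq\sum_{\lambda>0}\lambda^2P(\lambda\tau)P(\lambda\rho)=:\Gamma(\nu).
\end{align}

We bound $\Gamma$ in the spirit of the Motzkin-Straus inequality~\cite{motzkin}. Call a magnitude $x>0$ even or odd according to the parity of $\lfloor\log x/\log(\tau/\rho)\rfloor$. The magnitudes $\lambda\tau$ and $\lambda\rho$ always have opposite parities, and their sum is $\lambda(\tau+\rho)$. Let $P_e$ and $P_o$ be the total even and odd probabilities. If either vanishes then $\Gamma=0$. Otherwise $P_e+P_o\leq1$ implies $(x+x')^2\leq x^2/P_o+x'^2/P_e$, so
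\begin{align}
(\tau+\rho)^2\Gamma(\nu)&\leq\sum_{x\ \mathrm{even}}\ \sum_{x'\,\mathrm{odd}}P(x)P(x')(x+x')^2\nonumber\\
&\leq q(\nu). \label{eq:gamma}
\end{align}
Hence $\eta_*\leq1/[2(\tau+\rho)^2]$. This value is attained by the centred distribution
\begin{equation}
\nu(\pm\tau)=\frac{\rho}{2(\tau+\rho)},\qquad\nu(\pm\rho)=\frac{\tau}{2(\tau+\rho)}, \label{eq:nuopt}
\end{equation}
for which $q=\tau\rho$ and $\Lambda_1=\Lambda_2=\tau\rho/[2(\tau+\rho)^2]$. Since $(\tau+\rho)^2=1+\sin2\phi$, we have proved Eq.~\eqref{eq:bs}.

In $D_m(\theta)$ the sign of the reflection amplitude depends on the pair of ports, but this freedom does not raise the limit. Emulating $D_2(-\phi)$ on $(i,j)$ is the same as emulating $D_2(\phi)$ on $(j,i)$ with the groups exchanged. Each pair thus has an orientation in which it emulates $D_2(\phi)$. Every tournament on $m$ vertices has a transitive subtournament on at least $\log_2m$ vertices~\cite{erdos}, and Eq.~\eqref{eq:converse} applies to those ports.

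Even arbitrary pair-dependent phases can gain at most a factor of two in the limit. An accepted row must have magnitudes $\{\lambda\tau,\lambda\rho\}$ on the pair. Let $p_a$ be the distribution of all $m$ entries in row $a$. Summing $\eta_1+\eta_2\geq2\eta$ over pairs gives $m(m-1)\eta\leq m^2\sum_a\Gamma(p_a)$. Eq.~\eqref{eq:gamma} does not require centring and $\sum_aq(p_a)=1$, so
\begin{equation}
\eta\leq\frac{m}{(m-1)(1+\sin2\phi)}.
\end{equation}
Moreover, discards are unavoidable as soon as $m\geq3$. If $\eta=1$, then all entries of a non-zero row would be non-zero and have pairwise opposite parities, which is impossible for three entries.

We can now compare with $D_m(\theta)$, whose entries have magnitude $|\cos\theta|$ on the diagonal and $|\sin\theta|/\sqrt{m-1}$ elsewhere. For the pair $(i,j)$, only rows $i$ and $j$ have unequal magnitudes. If these are $\lambda\tau$ and $\lambda\rho$, then normalisation of the row gives
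\begin{equation}
\eta\leq\lambda^2\leq\frac{1}{1+(m-2)\min(\tau^2,\rho^2)}.
\end{equation}
This vanishes as $1/m$, whereas Eq.~\eqref{eq:bs} is always above $1/4$.

\subsection{Two Mode Tunable Circuit} \label{sec:circuit}

Efficiency $1/4$ can be reached with a very simple circuit. For $m\geq3$, let $2^b$ be the least power of two with $2^b\geq m$. Label the inputs by distinct elements $i$ of the field $\mathbb{F}_{2^b}$, and fix an element $\xi\neq0,1$. Take a Sylvester interferometer on $M=2^{b+2}<8m$ modes. Its ports are labelled by vectors in $\mathbb{F}_2^2\oplus\mathbb{F}_{2^b}\cong\mathbb{F}_2^{b+2}$, and its entries are $(-1)^{a\cdot g}/\sqrt M$.

A coupler splits input $i$ between the two ports
\begin{equation}
g_i=(1,0,i),\qquad h_i=(0,1,\xi i),
\end{equation}
with amplitudes $(\tau+\rho)/\sqrt2$ and $(\tau-\rho)/\sqrt2$. These ports are all distinct. The resulting matrix is
\begin{equation}
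V_{ai}=\sqrt{\frac2M}\,(-1)^{a\cdot g_i}\times
\begin{cases}\tau,&a\cdot(g_i+h_i)=0,\\ \rho,&a\cdot(g_i+h_i)=1.\end{cases}
\end{equation}
Given the herald $(i,j)$, we assign to detector $a$ the three bits
\begin{equation}
a\cdot(g_i+h_i),\quad a\cdot(g_j+h_j),\quad a\cdot(g_i+g_j).
\end{equation}
The three vectors here are linearly independent. Indeed, the only non-empty sums whose first coordinate vanishes end in $i+j$, $(1+\xi)(i+j)$ or $\xi(i+j)$, and these are non-zero. Each bit pattern therefore labels $M/8$ detectors.

Pattern $010$ has rows $\pm\sqrt{2/M}\,(\tau,\rho)$, and pattern $101$ has rows $\pm\sqrt{2/M}\,(-\rho,\tau)$. Taking these as $A_1$ and $A_2$ gives Eq.~\eqref{eq:emulate} with $\eta=1/4$, which proves R3. This holds for all $\phi$, with groups that do not depend on $\phi$. For example, $m=4$ requires four couplers and a 16 mode Sylvester interferometer, with two detectors in each group.

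Patterns $011$ and $100$ simultaneously emulate $D_2(-\phi)$, which has the same statistics for Fock inputs. An $N$ photon Fock input is therefore accepted with probability $2\cdot4^{-N}$, or $1/8$ for two photons.

The optimum \eqref{eq:bs} can also be approached with $O(m)$ outputs. Enlarge $b$ if needed, and let $\pi:\mathbb{F}_{2^b}\to\mathbb{F}_2^f$ be linear and onto. For uniformly random $u\in\mathbb{F}_2^f$ and $v\in\mathbb{F}_{2^b}$, the symbols $u+\pi(vi)$ are uniform and pairwise independent. Mapping symbols to $\pm\tau$ and $\pm\rho$, symmetrically in sign, approximates Eq.~\eqref{eq:nuopt} as closely as desired for large $f$. Using these strings in Eq.~\eqref{eq:network} requires $M=2^{f+b}$ outputs.

\subsection{Higher Mode Balanced Interferometers}

Suppose that the entries of $\sqrt n\,W$ are $d$th roots of unity, with $d\geq2$, and that some row $k_0$ contains each root equally often. We will show that
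\begin{equation}
\eta_*(W)=n\,d^{1-n}. \label{eq:butson}
\end{equation}
The uniform distribution on the $d$th roots is centred and has $q=1$. In each $\Lambda_k$ there are $d$ contributing values of $\gamma$, each with $|\gamma|^2=n$ and probability $d^{-n}$. This gives the lower bound.

For the upper bound, divide the non-zero complex numbers into orbits $O$ under multiplication by the $d$th roots, and let $u_O\in O$. The entries of $\gamma W_{k_0}$ cover one orbit evenly, and each orbit arises from $d$ values of $\gamma$. The inequality of arithmetic and geometric means then gives
\begin{align}
\Lambda_{k_0}(\nu)&=dn\sum_O|u_O|^2\prod_{u\in O}\nu(u)^{n/d}\nonumber\\
&\leq dn\sum_O|u_O|^2\left(\frac{\nu(O)}{d}\right)^n\leq n\,d^{1-n}q(\nu),
\end{align}
which proves Eq.~\eqref{eq:butson}.

The Fourier multiport is the case $d=n$. A real Hadamard multiport with a constant first row is the case $d=2$. Thus a tritter can be emulated on any three ports with $\eta=1/3$, and a four mode Sylvester interferometer on any four ports with $\eta=1/2$. For $n=2$ we recover the known value $\eta=1$ of the balanced beam splitter~\cite{crespi}. This is an isolated exception, since Eq.~\eqref{eq:bs} tends to $1/4$ as $\phi\to\pi/4$.

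\subsection{Higher Mode Generic Interferometers}

Now let $W$ be any unitary, and let $p_k$ be the distribution of a uniformly chosen entry of row $k$. Unitarity gives $\sum_kq(p_k)=1$ and $\sum_k|\bar p_k|^2=1/n$, while the term $\gamma=1$ gives $\Lambda_k(p_k)\geq n^{-n}$. Centring with $\epsilon=1/n$ makes the denominator of Eq.~\eqref{eq:star} at most $2(1-1/n)$. Hence
\begin{equation}
\eta_*(W)\geq\frac12\left(1-\frac1n\right)^{n-1}n^{-n}\geq\frac{n^{-n}}{2e},
\end{equation}
which completes R1.

We next show that this is optimal up to a constant factor. Suppose that $W$ has no zero entry, and that the ratios $W_{kl}/W_{kl'}$ with $l\neq l'$ are all different. This holds for Haar-almost every $W$. Each failure is the vanishing of a non-zero complex polynomial in the entries, and such a polynomial cannot vanish identically on the connected analytic manifold $U(n)$.

Each pair $(k,\gamma)$ with $\gamma\neq0$ now defines a set $F=\{\gamma W_{k1},\dots,\gamma W_{kn}\}$ of $n$ distinct numbers, with $|\gamma|^2=\sum_{u\in F}|u|^2$. The ratio of two members determines $k$ and their positions, and hence $\gamma$. Two such sets therefore share at most one member. It follows that
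\begin{align}
\sum_k\Lambda_k(\nu)&=\sum_u|u|^2\nu(u)\sum_{F\ni u}\ \prod_{u'\in F\setminus\{u\}}\nu(u')\nonumber\\
&\leq\sum_u|u|^2\nu(u)\sum_{F\ni u}\left(\frac{\nu(F\setminus\{u\})}{n-1}\right)^{n-1}\nonumber\\
&\leq(n-1)^{1-n}q(\nu),
\end{align}
where the last step uses that the sets $F\setminus\{u\}$ are disjoint. Hence $\eta_*\leq(n-1)^{1-n}/n\leq e\,n^{-n}$, which completes R2.

\section{Networks Without Discards} \label{sec:lossless}

\subsection{Two Photon Statistics for All Sizes}

We now return to $n=2$, and require every detector to carry a label $\sigma_a=+1$ (group $A$) or $\sigma_a=-1$ (group $B$). The group counts are governed by
\begin{equation}
G=\sum_a\sigma_aV_{a,S}^\dagger V_{a,S}.
\end{equation}
Send one photon into each port, and let $\mathcal V$ be the squared overlap of their internal states. The sum of their labels has mean $\mathrm{tr}\,G$. The product has mean $G_{11}G_{22}+\mathcal V|G_{12}|^2$, as is seen by evaluating $G\otimes G$ in the symmetrised state. Hence if
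\begin{equation}
G=\begin{pmatrix}z&\pm x\\ \pm x&-z\end{pmatrix},\qquad z,x\geq0, \label{eq:G}
\end{equation}
the two bunching probabilities are equal, and
\begin{equation}
\mathbb{P}(AB)=\tfrac12\left(1+z^2-\mathcal Vx^2\right). \label{eq:PAB}
\end{equation}
A true beam splitter with $0\leq\phi\leq\pi/4$ has $z=\cos2\phi$ and $x=\sin2\phi$.

For any $m$, send each input to its own detector with amplitude $\cos\theta$. Send the remainder to its own port of a Sylvester interferometer $H$ on fewer than $2m$ modes. For the pair $(i,j)$, put the two private detectors in $A$ and $B$ respectively, and label output $a$ of $H$ by the sign of $H_{ai}H_{aj}$. This gives $z=\cos^2\theta$ and $x=\sin^2\theta$, so that
\begin{equation}
\mathbb{P}(AB)=\cos^2\theta\qquad(\mathcal V=1).
\end{equation}
The setting $\theta=2\phi$ therefore reproduces the two-photon statistics of $D_2(\phi)$ exactly, from full coincidence down to the HOM dip. The auxiliary modes are essential here. Appendix~\ref{app:square} shows that without them such a device exists only in skew-Hadamard orders.

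\subsection{The Limit of Lossless Emulation}

The network above has $z+x=1$. Substituting the entries of $D_m(\theta)$ into $G$ gives
\begin{equation}
z+x=1+\frac{\sin2\theta}{\sqrt{m-1}}-\frac{2\sin^2\theta}{m-1},
\end{equation}
which tends to the same value. We prove in Appendix~\ref{app:lossless} that any network satisfying Eq.~\eqref{eq:G} for all pairs, with pair-dependent signs allowed, obeys
\begin{equation}
z+x\leq1+o(1)\qquad(m\to\infty). \label{eq:busch}
\end{equation}
The limiting inequality is Busch's condition~\cite{busch} for jointly measuring $G$ and its image under exchange of the two ports.

Hence $D_m(\theta)$ is asymptotically optimal among these networks. Nevertheless, none of them approaches an unbalanced beam splitter, which has $z+x=\cos2\phi+\sin2\phi>1$. This completes R4. For example, take $\phi=\pi/8$ and match the statistics of identical photons. At large $m$, distinguishable photons then give $\mathbb{P}(AB)=5/8$ in $D_m(\theta)$, rather than the correct value $3/4$. The circuit of Section~\ref{sec:circuit} gives the correct value for every $\mathcal V$.

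\section{Resource Analysis} \label{sec:res}

With $m$ crystals of squeezing parameter $\chi$, a particular set of $n$ single photons is heralded with probability $(1-\chi^2)^m\chi^{2n}$~\cite{lund}. An emulator accepts every such set, so it succeeds with probability
\begin{equation}
\mathrm P_{\mathrm{em}}=\binom mn(1-\chi^2)^m\chi^{2n}\eta^n.
\end{equation}
An array of $m/n$ separate copies of $W$ instead gives
\begin{equation}
\mathrm P_{\mathrm{arr}}=\frac mn(1-\chi^2)^m\chi^{2n}.
\end{equation}
The ratio grows as $m^{n-1}$. For weak pumping, the choice $m\approx n/\chi^2$ makes $\mathrm P_{\mathrm{em}}$ tend to the positive constant $(n\eta/e)^n/n!$. In contrast, $\mathrm P_{\mathrm{arr}}=O(\chi^{2n-2})$ for every choice of $m$.

For the tritter, the ratio is $(m-1)(m-2)/54$, which exceeds one from $m=9$. For the circuit of Section~\ref{sec:circuit}, we replace $\eta^2$ by $1/8$, and the ratio is $(m-1)/8$. That circuit uses $m$ tunable couplers and $(M/2)\log_2M=O(m\log m)$ fixed balanced beam splitters. The general decomposition quoted for $D_m(\theta)$ in Ref.~\cite{glr} uses up to $m(m-1)/2$ elements.

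These gains come with limitations. If only two identical photons are of interest, a lossless device is eight times faster than the exact circuit and needs fewer detectors. For generic $W$ the factor $\eta^n$ is roughly $n^{-n^2}$, so the method suits small $n$. Our bounds concern the efficiency per photon of emulation on all states, and do not restrict schemes tailored to one multi-photon input. Finally, Eq.~\eqref{eq:converse} converges slowly, so small networks can exceed $\eta_*$.

\section{Conclusion}

We have shown that a fixed passive network can apply any interferometer to any heralded set of ports, exactly and for all input states, with an efficiency that stays bounded below for any number of sources. For interferometers without zero entries, networks with independently sampled entries are asymptotically optimal, even against non-linear apparatus. We evaluated the optimum exactly for real beam splitters and for Fourier and Hadamard multiports, and to within a constant factor for almost every interferometer. The lossless two-photon effect of Ref.~\cite{glr} is available for every number of ports, but exact emulation of an unbalanced beam splitter requires discards. The optimum at finite $m$, and the trade-off between discards and small errors, remain open.

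\appendix

\section{Devices Without Auxiliary Modes} \label{app:square}

Consider a tunable $m\times m$ unitary with labels $\sigma^{ij}_a$ that do not depend on its setting. Suppose that, for identical photons in any pair of ports, one setting gives $\mathbb{P}(AB)=0$ with equal bunching probabilities, and another gives $\mathbb{P}(AB)=1$. We show that a skew-Hadamard matrix of order $m$ exists. The converse is the construction of Ref.~\cite{glr}.

At the first setting $U$, we have $\mathrm{tr}\,G=0$ and $G_{11}G_{22}+|G_{12}|^2=1$. As $G$ is a contraction, this forces $|G_{12}|=1$. Therefore $\sigma^{ij}_aU_{aj}$ equals $U_{ai}$ up to a phase independent of $a$. All entries of $U$ then have magnitude $1/\sqrt m$. Up to row and column phases, $\sqrt m\,U$ is a real Hadamard matrix $H$, and $\sigma^{ij}_a=\pm H_{ai}H_{aj}$ with a sign independent of $a$.

At the second setting, $G_{11}G_{22}+|G_{12}|^2=-1$, which forces $G_{11}=-G_{22}=\pm1$. Any two columns are thus supported in opposite groups. The $m$ supports are disjoint, so column $i$ occupies a single output, which we number $i$. Then $\sigma^{ij}_i=-\sigma^{ij}_j$, that is $H_{ii}H_{ij}=-H_{jj}H_{ji}$. Multiplying row $i$ of $H$ by $H_{ii}$ gives a skew-Hadamard matrix.

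\section{Proof of the Lossless Bound} \label{app:lossless}

Exchanging both the ports and the labels reverses the sign in Eq.~\eqref{eq:G}. As in Section~\ref{sec:two}, we can therefore order $m'\geq\log_2m$ of the ports so that the sign is positive for all $i<j$. For these pairs,
\begin{equation}
2(z+x)=\sum_a\sigma_aQ(V_{ai},V_{aj})\leq\sum_a|Q(V_{ai},V_{aj})|, \label{eq:Q}
\end{equation}
where $Q(v,v')=|v|^2-|v'|^2+2\,\mathrm{Re}(v^*v')$.

We split $|Q|$ into parts that are symmetric and antisymmetric in $v$ and $v'$. The symmetric part is
\begin{equation}
\max\left(\big||v|^2-|v'|^2\big|,\,2|\mathrm{Re}(v^*v')|\right)\leq|v|^2+|v'|^2.
\end{equation}
The antisymmetric part vanishes if $vv'=0$, and otherwise has the form $|vv'|\kappa(v'/v)$. Here $\kappa$ is real and continuous, with $|\kappa|\leq2$ and $\kappa(1/u)=-\kappa(u)$.

Fix $0<\epsilon<1$. Extend $\kappa$ from the annulus $\epsilon\leq|u|\leq1/\epsilon$ to a continuous function which is periodic in $\log|u|$ and bounded by two. By the Weierstrass theorem, this function is uniformly within $\epsilon$ of a finite combination of characters
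\begin{equation}
\psi_r(u)=\exp[\mathrm i(\lambda_r\log|u|+k_r\arg u)],
\end{equation}
with real $\lambda_r$ and integer $k_r$. Taking the real part, and then the odd part under $u\to1/u$, gives
\begin{equation}
\kappa'=\sum_r\beta_r\,\mathrm{Im}\,\psi_r,\qquad\beta_r\in\mathbb{R}.
\end{equation}
We have $|\kappa'|\leq3$ everywhere and $|\kappa-\kappa'|\leq\epsilon$ on the annulus. When $v'/v$ lies outside the annulus, $|vv'|\leq\epsilon(|v|^2+|v'|^2)$. In all cases, therefore,
\begin{equation}
|Q(v,v')|\leq(1+5\epsilon)(|v|^2+|v'|^2)+|vv'|\kappa'(v'/v). \label{eq:Qbound}
\end{equation}

Let $K=\sum_r|\beta_r|$, which depends only on $\epsilon$ and may be assumed positive. Define the unit vectors
\begin{equation}
y_i(r,a)=\sqrt{|\beta_r|/K}\;|V_{ai}|\,\psi_r(V_{ai}),
\end{equation}
with zero components where $V_{ai}=0$. Let $T$ multiply component $(r,a)$ by the sign of $\beta_r$. Eqs.~\eqref{eq:Q} and \eqref{eq:Qbound} give, for $i<j$,
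\begin{equation}
2(z+x)\leq2+10\epsilon+K\,\mathrm{Im}\langle y_i,Ty_j\rangle.
\end{equation}
Apply Eq.~\eqref{eq:tree} with $n=2$ and $L=\lfloor\log_2m'\rfloor$. It supplies blocks $I_1<I_2$ with $\|y_{I_2}-y_{I_1}\|\leq\sqrt{8/L}$. We average over $i\in I_1$ and $j\in I_2$, and use $\mathrm{Im}\langle y_{I_1},Ty_{I_1}\rangle=0$, to obtain
\begin{equation}
z+x\leq1+5\epsilon+K\sqrt{2/L}.
\end{equation}
Letting $m\to\infty$ and then $\epsilon\to0$ proves Eq.~\eqref{eq:busch}.

\end{document}
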